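\documentclass{webofc}
\usepackage[varg]{txfonts}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\begin{document}
\title{Should single-top cross sections agree between orders?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{%
It has been argued that the $t$-channel single-top-quark cross section must
be the same at LO, NLO and NNLO when double-DIS scales are used, and that
parton distributions which violate this equality are faulty.  I show that
the equality fails even for fits that agree on the relevant DIS structure
functions, and I replace it with a sum rule that holds at every order.  The
sum rule has a calculable remainder.  For the energy moment that probes the
Tevatron region, and under two mild conditions, the remainder lowers the NLO
result by at least 24\% of the Born cross section.  It changes again at NNLO.
}
\maketitle

\section{Introduction}

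Since the next-to-leading order (NLO) calculation of Stelzer, Sullivan and
Willenbrock \cite{SSW}, $t$-channel single-top-quark production has been
viewed as double deeply inelastic scattering (DDIS).  Sullivan
\cite{Sullivan} turned this picture into a test of parton distribution
functions (PDFs).  He argued that a calculation at the DIS scales undoes the
PDF fit, so that the inclusive cross section cannot depend on the
perturbative order.  Four modern sets gave leading order (LO) Tevatron cross
sections 5--20\% above the NLO ones.  Campbell, Neumann and Sullivan
\cite{CNS1,CNS2} extended the test to next-to-next-to-leading order (NNLO).
They expected equality up to color exchange between the quark lines and the
influence of other data on the fits, and they proposed it as a constraint on
future fits.

This paper derives the relation that actually holds between orders.  The idea
of expressing a prediction through fitted observables is not new
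\cite{HLT,Lappi}, and LO and NLO PDFs have been related through their
asymptotic behavior \cite{Shevchenko}.  The new results are a sum rule for
single-top production, which includes the $b$ threshold, and a bound on its
remainder.  The closest earlier observation is in Ref.\ \cite{SSW}, which
noted that a $b$ PDF vanishing at $m_b$ is incompatible with the DIS
factorization scheme.  That mismatch turns out to be the largest term in the
remainder.

In Sec.\ \ref{sec:rule} I derive the sum rule.  In Sec.\ \ref{sec:bound} I
calculate the NLO remainder and bound it.  In Sec.\ \ref{sec:test} I compare
with published cross sections, find the scales that do restore agreement, and
treat NNLO.  All other numbers follow by arithmetic from the displayed
formulas; no PDF grids are used.

\section{Double DIS, the $b$ threshold, and an exact sum rule}
\label{sec:rule}

Let $Q^2$ be the virtuality of the $W$ boson and $\sqrt S$ the collider
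energy.  The DDIS scales are $\mu_l^2=Q^2$ on the light-quark line and
$\mu_h^2=Q^2+m_t^2$ on the heavy-quark line.  Write $a=\alpha_s/2\pi$,
$v=Q^2/m_t^2$ and $\lambda=v/(1+v)$.  With $V_{tb}=1$, the structure-function
formula of Ref.\ \cite{SSW} can be rearranged as
\begin{align}
\frac{d\sigma}{dQ^2}={}&\frac{G_F^2M_W^4}{2\pi(Q^2+M_W^2)^2}
\int_0^1\!dx\int_0^1\!d\xi\,\theta(1-y)
\Big\{\cF_2\big[(1-y)\cH_2+\tfrac12\lambda y^2\cH_1\big]\nonumber\\
&+\lambda y(1-\tfrac12y)\,\cF_3\cH_3
-\tfrac14y^2\cF_L\,(3\lambda\cH_1-\cH_2)\Big\},
\qquad y=\frac{\mu_h^2}{x\xi S}.
\label{eq:ddis}
\end{align}
The $\cF_i(x)$ belong to the light line, with $\cF_L=\cF_2-\cF_1$, and the
$\cH_i(\xi)$ belong to the heavy line.  A sum over the two beams and over $t$
and $\bar t$ is understood.  At LO, $\cH_i=b$, $\cF_L=0$ and
$\cF_{2,3}=\ell_+\pm\ell_-$, where $\ell_+=2(u+\bar u+c+\bar c)$ and
$\ell_-=2(d+\bar d+s+\bar s)$.  Color exchange between the lines starts at
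NNLO \cite{NF} and is not contained in Eq.\ (\ref{eq:ddis}).  A calculation
``at order $n$'' will mean that both lines are evaluated at that order.  This
differs from strict truncation only by higher-order terms.

The $\cF_i$ are measured in DIS, but the $\cH_i$ are not.  To see how much of
the heavy line DIS determines, let $F_f(\mu)$ be the structure function
$F_2/2x$ at $Q=\mu$ for a vector current coupled to the single flavor $f$.  I
use five massless flavors for $\mu\ge m_b$ and work with Mellin moments
$\int_0^1dx\,x^{N-1}F_f$.  From the two light flavors form
\begin{equation}
E=\frac{F_u(\mu_h)-F_d(\mu_h)}{F_u(m_b)-F_d(m_b)},\qquad
B=\frac{F_u(m_b)F_d(\mu_h)-F_d(m_b)F_u(\mu_h)}{F_u(m_b)-F_d(m_b)} .
\label{eq:EB}
\end{equation}
Let $\sigma_0[F]$ be Eq.\ (\ref{eq:ddis}) with every $\cH_i$ replaced by the
inverse Mellin transform of $B$.  It contains only light-flavor DIS structure
functions, and makes no reference to a gluon PDF, a value of $\alpha_s$, or a
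perturbative order.

\medskip\noindent\textbf{Sum rule.}
\textit{At every order and every energy, for any input PDFs and any
$\alpha_s$,
\begin{equation}
\sigma=\sigma_0[F]+\Delta ,
\label{eq:rule}
\end{equation}
where $\Delta$ is Eq.\ (\ref{eq:ddis}) with $\cH_i$ replaced by
\begin{equation}
\delta_i=E\,F_b(m_b)+\big[\cH_i-F_b(\mu_h)\big].
\label{eq:delta}
\end{equation}
At LO, $\Delta=0$.}

\medskip
The proof uses only flavor symmetry.  At any order,
$F_f=C_{\rm ns}(f+\bar f)/2$ plus a term that is the same for all flavors.
Evolution multiplies $f+\bar f$ by the non-singlet factor $U$ and adds
another term that is the same for all flavors.  Every difference $F_f-F_{f'}$
is therefore multiplied, between $m_b$ and $\mu_h$, by the same factor
$C_{\rm ns}(\mu_h)U/C_{\rm ns}(m_b)$.  Taking $f,f'=u,d$ identifies this
factor as $E$.  Hence $F_f(\mu_h)-EF_f(m_b)$ does not depend on $f$, and
taking $f=d$ shows that it equals $B$:
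\begin{equation}
F_f(\mu_h)=E\,F_f(m_b)+B,\qquad f=u,d,s,c,b .
\label{eq:affine}
\end{equation}
The case $f=b$ gives $\cH_i=B+\delta_i$, and Eq.\ (\ref{eq:ddis}) is linear
in $\cH_i$.  At LO, $\cH_i=F_b=b$ and $b(m_b)=0$, so $\delta_i=0$.  This
completes the proof.

By Eq.\ (\ref{eq:affine}), any two distinct normalized mixtures of light
flavors can replace $u$ and $d$, such as the light-flavor parts of $F_2^p$
and $F_2^n$.  Heavy-quark masses do not affect $F_{u,d}$ through NLO.  At
order $\alpha_s^2$ they multiply $F_u(m_b)$ and $F_d(m_b)$ by a common
factor, which cancels in $B$.

For an LO fit and an NLO fit with the same $m_b$, the sum rule gives
\begin{equation}
\sigma^{\rm LO}-\sigma^{\rm NLO}=-\Delta^{\rm NLO}
+\big\{\sigma_0[F^{\rm LO}]-\sigma_0[F^{\rm NLO}]\big\}.
\label{eq:split}
\end{equation}
The term in braces measures how much the two fits disagree about DIS.  It is
the only term that ``undoing the fit'' can remove.  The equality proposed in
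Refs.\ \cite{Sullivan,CNS1,CNS2} therefore requires $\Delta^{\rm NLO}=0$.

\section{The failure of LO--NLO equality}
\label{sec:bound}

Consider the energy moments $\sigma(N)=\int dS\,S^{-N}\sigma(S)$, with a cut
$Q>2$~GeV to keep the light line perturbative.  The weight per unit $\ln S$
peaks where $d\ln\sigma/d\ln S=N-1$.  This slope is 1.8 between
$\sqrt S=1.8$ and 2~TeV \cite{SSW}, and is close to 1 at the LHC.  Thus $N=3$
probes the Tevatron region and $N=2$ probes the LHC.

Since $\mu_h^2/S=x\xi y$, the integrals over $x$, $\xi$ and $y$ in a moment
of Eq.\ (\ref{eq:ddis}) factorize.  At NLO accuracy the term $\cF_L\delta_i$
can be dropped, and
\begin{gather}
\Delta(N)\propto\sum_\pm\int\!dv\,\frac{(1+v)^{1-N}}{(v+\eta)^2}\,
W_\pm\,\ell_\pm(N,Q^2)\,\delta_\pm ,\qquad \eta=\frac{M_W^2}{m_t^2},
\label{eq:moment}\\
W_\pm\delta_\pm=\delta_2+w_1\lambda\delta_1\pm w_3\lambda\delta_3,\qquad
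W_\pm=1+(w_1\pm w_3)\lambda .
\label{eq:average}
\end{gather}
Here $w_1=N(N-1)/[2(N+1)]$, $w_3=(N-1)(N+2)/[2(N+1)]$, and
$\ell_\pm=(\cF_2\pm\cF_3)/2$.  Let $\bar\sigma(N)$ be the same expression
with $\delta_\pm$ replaced by $b(N,m_t)$.  This is the Born moment with the
$b$ PDF taken at $m_t$.  Let $g_0$ and $\Sigma_0$ be the moments of the gluon
and the quark singlet at $m_b$, and let $\rho=g_0/\Sigma_0$.

\medskip\noindent\textbf{Bound.}
\textit{Take $m_t=172.5$, $m_b=4.75$ and $M_W=80.4$~GeV, and
$\alpha_s(m_t)=0.108$.  Evaluate $\Delta^{\rm NLO}$ at first order in
$\alpha_s$, that is, with leading-logarithmic (LL) evolution.  Assume that
$g_0,\Sigma_0\ge0$, and that $\ell_\pm(N,Q^2)$ are non-negative and do not
increase with $Q^2$.  Then
\begin{equation}
\frac{\Delta^{\rm NLO}(N)}{\bar\sigma(N)}\le
\begin{cases}
-0.03 & N=3,\ \text{any }\rho,\\
-0.24 & N=3,\ \rho\ge1/5,\\
-0.05 & N=2,\ \rho\ge1/2 .
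\end{cases}
\label{eq:bound}
\end{equation}}

The conditions are mild.  The moments $\ell_\pm$ fall with $Q^2$ whenever the
average quark moment in each exceeds $0.042\,g$ for $N=3$, or $0.094\,g$ for
$N=2$.  Evolution drives $g/\Sigma$ toward 0.23 for $N=3$ and toward 1.07 for
$N=2$.  The Les Houches benchmark input \cite{LH} starts from 0.30 and 0.57,
respectively.  The rest of this section proves the bound.

\begin{table}
\centering
\caption{Moments of the one-loop splitting functions for five flavors, with
$P=P_{qg}$ per quark, and the constants in the NLO remainder.}
\label{tab:const}
\begin{tabular}{llllllllll}
$N$&$P$&$P_{qq}$&$P_{gq}$&$P_{gg}$&$w_1$&$w_3$&$\kappa$&$k_*$&$D_*$\\ \hline
2&$1/6$&$-16/9$&$16/9$&$-5/3$&$1/3$&$2/3$&$3/4$&$3/4$&$112/27$\\
3&$7/60$&$-25/9$&$7/9$&$-88/15$&$3/4$&$5/4$&$3/2$&$17/14$&$721/108$\\ \hline
\end{tabular}
\end{table}

\medskip\noindent\textit{The remainder.}
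At NLO, $F_b=(1+ac_q)b+ac_gg$ and $\cH_i=(1+aC_i)b+aG_ig$.  The
$\overline{\rm MS}$ PDF $b(m_b)$ vanishes, but $F_b(m_b)=a_0c_gg_0$ does not;
here $a_0=a(m_b)$.  Equation (\ref{eq:delta}) becomes
\begin{equation}
\delta_i=-\kappa\,\phi_0-k_i\,\phi_1+aD_i\,b,\qquad
\phi_0=a_0PE\,g_0,\qquad \phi_1=aP\,g ,
\label{eq:three}
\end{equation}
where $a$, $b$ and $g$ are taken at $\mu_h$, and
\[
\kappa=-c_g/P,\qquad k_i=(c_g-G_i)/P,\qquad D_i=C_i-c_q .
\]
I call $-\kappa\phi_0$ the threshold term.  The other two terms come from the
top-quark mass.  Define $k_\pm$ and $D_\pm$ by the averages in Eq.\
(\ref{eq:average}).  I first show that, for $N=2,3$ and all $Q^2$,
\begin{equation}
k_\pm\ge k_*-h_\pm v,\qquad D_\pm\le D_*,\qquad
h_+=\tfrac58,\qquad h_-=\tfrac{16}9 ,
\label{eq:lemma}
\end{equation}
where $k_*$ and $D_*$ are the values at $Q^2=0$, listed in Tab.\
\ref{tab:const}.  I take the coefficient functions of Refs.\
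\cite{Gottschalk,GKR} as printed in the appendix of Ref.\ \cite{SSW}.  Their
Mellin transforms are given in another form in Ref.\ \cite{BHKM}.

\medskip\noindent\textit{The gluon channel.}
Let $\Lambda=-\ln(1-\lambda)$ and $I_n=\int_0^1dz\,z^n/(1-\lambda z)$.  All
the moments needed reduce to $I_N$ through $\lambda I_{n+1}=I_n-1/(n+1)$ and
\[
\int_0^1dz\,z^n\ln\frac{1-\lambda z}{(1-\lambda)z}=\frac{I_n}{n+1}.
\]
With $j=(1-\lambda)I_N$, $p=1/[(N+1)(N+2)]$ and $S_1=\sum_{n=1}^N1/n$, the
results are
\begin{align}
G_1&=P(\Lambda-2S_1+2Nj)+N^{-2}-N^{-1}+2p,\nonumber\\
G_2&=P(\Lambda-2S_1)+N^{-2}-\lambda(N-1)(N-2)\,p\,(N^{-1}-j),\nonumber\\
G_3&=P(\Lambda-2S_1-2\lambda I_N),\nonumber\\
c_g&=-PS_1+\tfrac12N^{-2}-\tfrac12N^{-1}+3p .
\label{eq:G}
\end{align}
As $\lambda\to1$ these give $G_2\to2c_g+P\Lambda$ and $G_3\to-P\Lambda$, as
the massless limit requires.

Now $j\le1/(N+1)$, and $\Lambda-2\lambda I_N=\sum_{n\ge1}e_n\lambda^n$ with
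$e_n=(N-n)/[n(n+N)]$.  Therefore
\[
\begin{array}{llll}
N=2:&k_*-k_2=\Lambda,&k_*-k_1\le\Lambda-\frac23,&
k_*-k_3=-\frac32+\sum e_n\lambda^n,\\[3pt]
N=3:&k_*-k_2\le\Lambda-\frac{\lambda}{14},&k_*-k_1\le\Lambda-\frac12,&
k_*-k_3=-\frac{20}{21}+\sum e_n\lambda^n .
\end{array}
\]
These bound $W_\pm(k_*-k_\pm)$ by a power series in $\lambda$ with no
constant term.  For $n\ge1$ the coefficient of $\lambda^{n+1}$ is
$1/(n+1)+w_1/n\pm w_3e_n$, and $|e_n|\le1/10$ for $n\ge2$.  Table
\ref{tab:series} shows that no coefficient exceeds the corresponding one in
\[
h_\pm W_\pm v=h_\pm\Big[\lambda+(1+w_1\pm w_3)\sum_{n\ge2}\lambda^n\Big].
\]
This proves the first inequality in Eq.\ (\ref{eq:lemma}).

\begin{table}
\centering
\caption{Taylor coefficients of the upper bound on $W_\pm(k_*-k_\pm)$,
compared with those of $h_\pm W_\pm v$.}
\label{tab:series}
\begin{tabular}{l|lll|ll}
&\multicolumn{3}{c|}{upper bound}&\multicolumn{2}{c}{$h_\pm W_\pm v$}\\
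$N$, channel&$\lambda$&$\lambda^2$&$\lambda^{n\ge3}$&$\lambda$&
$\lambda^{n\ge2}$\\ \hline
$2,\,+$&$-2/9$&$19/18$&$\le17/30$&$5/8$&$5/4$\\
$2,\,-$&$16/9$&$11/18$&$\le17/30$&$16/9$&$32/27$\\
$3,\,+$&$-107/168$&$15/8$&$\le5/6$&$5/8$&$15/8$\\
$3,\,-$&$293/168$&$5/8$&$\le5/6$&$16/9$&$8/9$\\ \hline
\end{tabular}
\end{table}

\medskip\noindent\textit{The quark channel.}
Let $r=(1-z)/(1-\lambda z)$.  For $z<1$ the difference $C_2(z)-c_q(z)$ equals
$-C_FR/(1-z)$, where
\[
R=-(1+z^2)\ln r+\frac{(1-z)(2+z)}{z}\,(1-r)+\frac{1-r^2}{2}.
\]
Both coefficient functions have zero first moment, by the Adler sum rule.
Hence
\begin{equation}
D_2=C_F\int_0^1dz\,\frac{1-z^{N-1}}{1-z}\,R ,
\end{equation}
which gives $D_*$ at $\lambda=0$.  Every Taylor coefficient of $R$ in
$\lambda$ after the constant is negative, and the linear one is
$-(2-z-2z^2+3z^3)$.  It follows that
\begin{equation}
D_2\le D_*-\tfrac{19}{12}C_F\lambda\quad(N=2),\qquad
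D_2\le D_*-\tfrac{47}{20}C_F\lambda\quad(N=3).
\label{eq:D2}
\end{equation}
The other two coefficient functions follow from
\begin{align*}
C_1-C_3&=C_F\int_0^1dz\,z^{N-1}(1-z)(2-r),\\
C_3-C_2&=C_F\bigg\{\frac{(1-\lambda)\Lambda}{\lambda}
+\int_0^1dz\,z^{N-2}(1-z)\Big[2+z-\frac{2}{1-\lambda z}\Big]\bigg\}.
\end{align*}
Both differences decrease with $\lambda$.  Their values at $\lambda=0$ and 1
give
\[
C_1-C_3\le\frac{2C_F}{N(N+2)},\qquad
|C_3-C_2|\le C_F\Big[1+\frac1{N(N+1)}\Big].
\]
Insert these in
$W_\pm(D_\pm-D_2)=\lambda[w_1(C_1-C_3)+(w_1\pm w_3)(C_3-C_2)]$, and use
$W_+\ge1$ and $W_-\ge2/(N+1)$.  In both channels
$D_\pm-D_2\le\frac54C_F\lambda$ for $N=2$, and
$D_\pm-D_2\le\frac{34}{15}C_F\lambda$ for $N=3$.  Together with Eq.\
(\ref{eq:D2}), this proves the second inequality in Eq.\ (\ref{eq:lemma}).

\medskip\noindent\textit{Evolution.}
Let $\beta_0=23/6$ and $\zeta=\beta_0^{-1}\ln(a_0/a)$.  At LL,
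$E=U=e^{P_{qq}\zeta}$.  Let $\nu_\pm$ be the roots of
$\nu^2-(P_{gg}-P_{qq})\nu-10PP_{gq}=0$, and set
\[
A=\frac{e^{\nu_+\zeta}-e^{\nu_-\zeta}}{\nu_+-\nu_-},\qquad
A'=\frac{dA}{d\zeta},\qquad J=\int_0^\zeta A\,d\zeta' .
\]
The solution of the DGLAP equations is
\begin{equation}
g=U(A'g_0+P_{gq}A\Sigma_0),\qquad b=PU(Ag_0+P_{gq}J\Sigma_0),\qquad
\Sigma=U\Sigma_0+10b .
\label{eq:LL}
\end{equation}
Bars will denote values at $\mu_h=m_t$.  The stated parameters give
$\bar a=0.017189$, $a_0=0.032640$, $\bar\zeta=0.16729$, and the first three
entries of Tab.\ \ref{tab:num}.

\begin{table}
\centering
\caption{Evolution factors at $\mu_h=m_t$, and upper bounds $v_\pm$ on the
mean of $Q^2/m_t^2$.}
\label{tab:num}
\begin{tabular}{llllll}
$N$&$A$&$A'$&$J$&$v_+$&$v_-$\\ \hline
2&0.17120&1.06103&0.014178&0.456&0.319\\
3&0.13119&0.60555&0.011888&0.293&0.196\\ \hline
\end{tabular}
\end{table}

Above $m_t$ the three terms in Eq.\ (\ref{eq:three}) change slowly:
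\[
\frac{d\ln\phi_0}{d\ln\mu_h^2}=aP_{qq},\qquad
\frac{d\ln\phi_1}{d\ln\mu_h^2}=a\Big(P_{gg}-\beta_0+P_{gq}\frac\Sigma g\Big),
\qquad \frac{db}{d\ln\mu_h^2}=\phi_1+aP_{qq}b .
\]
Thus $\phi_1$ decreases as long as $g/\Sigma$ exceeds
$P_{gq}/(\beta_0-P_{gg})$, which is 0.32 for $N=2$ and 0.080 for $N=3$.  The
ratio $g/\Sigma$ cannot cross this value from above, because its
$\zeta$-derivative $P_{gq}+(P_{gg}-P_{qq})g/\Sigma-10P(g/\Sigma)^2$ is
positive there.  For $N=2$ it starts above this value by assumption.  For
$N=3$, Eq.\ (\ref{eq:LL}) gives $g/\Sigma>0.10$ at $m_t$ for every
non-negative input.

Set $\gamma_0=-\bar aP_{qq}$ and $\gamma_1=\bar a(\beta_0-P_{gg})$.  Using
$(1+v)^{-\gamma}\ge1-\gamma v$ and $\ln(1+v)\le v$, the equations above give
\[
\phi_0\ge\bar\phi_0(1-\gamma_0v),\qquad
\bar\phi_1(1-\gamma_1v)\le\phi_1\le\bar\phi_1,\qquad
ab\le\bar a(\bar b+v\bar\phi_1).
\]
With Eqs.\ (\ref{eq:three}) and (\ref{eq:lemma}), these imply
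\begin{equation}
\delta_\pm\le\bar aD_*\bar b-\kappa\bar\phi_0(1-\gamma_0v)
-\bar\phi_1\big[k_*-(k_*\gamma_1+\bar aD_*+h_\pm)\,v\big].
\label{eq:linear}
\end{equation}

\medskip\noindent\textit{The integral over $Q^2$.}
The right side of Eq.\ (\ref{eq:linear}) is linear and increasing in $v$, so
only the mean of $v$ in Eq.\ (\ref{eq:moment}) is needed.  Since $\ell_\pm$
does not increase, Chebyshev's integral inequality bounds this mean by its
value for constant $\ell_\pm$.  With $w=w_1\pm w_3$, that value is
\[
\frac{(1+w)M_{N-2}-wM_{N-1}}{(1+w)M_{N-1}-wM_N}-1,\qquad
M_n=\int_0^\infty\frac{dv}{(1+v)^n(v+\eta)^2}.
\]
Partial fractions give $M_{0,1,2,3}=4.6033,\ 3.3890,\ 2.7783,\ 2.3836$.  The
cut $Q>2$~GeV raises the mean by less than 0.12\% of itself, which is
included in the bounds $v_\pm$ of Tab.\ \ref{tab:num}.

Write $\omega_i=\bar\phi_i/\bar b$, and take the weaker of the two channels
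for each coefficient in Eq.\ (\ref{eq:linear}).  Using Eq.\ (\ref{eq:LL}) for
the $\omega_i$,
\begin{align}
\frac{\Delta^{\rm NLO}(3)}{\bar\sigma(3)}&\le0.115-1.47\,\omega_0-0.80\,\omega_1
\le-\frac{0.0412\,\rho+0.00033}{0.1312\,\rho+0.00925},\\
\frac{\Delta^{\rm NLO}(2)}{\bar\sigma(2)}&\le0.072-0.73\,\omega_0-0.13\,\omega_1
\le-\frac{0.0138\,\rho-0.00114}{0.1712\,\rho+0.0253}.
\end{align}
Both right sides decrease with $\rho$.  Evaluating the first at $\rho=0$ and
$1/5$, and the second at $\rho=1/2$, proves Eq.\ (\ref{eq:bound}).

\section{What does a comparison of orders test?}
\label{sec:test}

For $N=3$ and $\rho\ge1/5$, Eqs.\ (\ref{eq:split}) and (\ref{eq:bound})
reverse the meaning of the test.  If two fits agree on $\sigma_0$, the LO
moment exceeds the NLO moment by at least $0.24\,\bar\sigma$.  If their cross
sections agree, they disagree on $\sigma_0$ by at least that much.

The threshold term is mainly responsible.  For $N=3$, $\rho=0.3$ and small
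$Q^2$, the three terms in Eq.\ (\ref{eq:three}) are $-0.30$, $-0.12$ and
$+0.11$ in units of $b$.  An LO fit tuned to reproduce $F_b(\mu_h)$ would
therefore come close to the NLO result.  By Eq.\ (\ref{eq:affine}), however,
it could not also reproduce the light flavors.

The threshold term can be checked against published cross sections at fixed
energy.  In the DIS scheme $F_f$ is itself the quark distribution.  A set that
imposes $b(m_b)=0$ in that scheme has $b=B$, so an NLO calculation with it
omits the threshold term.  Reference \cite{SSW} reports such a calculation
with CTEQ4D.  It gives 2.24, 3.20 and 290~pb at 1.8, 2 and 14~TeV, compared
with 1.70, 2.44 and 245~pb in the $\overline{\rm MS}$ scheme.  Relative to the
Born values 1.84, 2.67 and 270~pb, the differences are $-29\%$, $-28\%$ and
$-17\%$.  The threshold term found here is $-30\%$ for $N=3$ and $\rho=0.3$,
and $-12\%$ for $N=2$ and $\rho=0.8$.  The comparison is only indicative,
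since it sets moments against fixed energies and involves two separate fits.
It does support the sign and the size.

Real fits need not make the braces in Eq.\ (\ref{eq:split}) small, because
$B$ is a small difference of large structure functions.  For $N=3$ and
$\rho=0.3$, Eq.\ (\ref{eq:LL}) gives $10\bar b/\bar\Sigma=0.054$.  A 1\%
change in the singlet moment at $m_t$, at fixed $E$ and $\Sigma_0$, then
changes the LO $b$ PDF by 19\%.  The excesses of 5--20\% found in Ref.\
\cite{Sullivan} have the sign of $-\Delta$ and are of the size these two
effects produce.  They are not by themselves evidence of faulty fits, or of
the gluon polarization effects suggested there.  Conversely, the agreement
found there for CTEQ5 and CTEQ6 is a cancellation between the two terms of
Eq.\ (\ref{eq:split}).

Can a better choice of scales restore the equality?  Lower factorization
scales \cite{MRU} and displaced $b$ thresholds \cite{Bertone} have both been
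advocated for $b$-initiated processes.  Here both are needed, and they are
fixed uniquely for each $N$, $Q^2$ and channel.  Let the LO calculation use
the threshold $\mu_b^2=m_b^2e^{t_0}$ and the scale $\mu^2=\mu_h^2e^{t_1}$,
with the light-flavor structure functions held fixed.  To first order, $B$
changes by $-t_0\phi_0+t_1(\phi_1+aP_{qq}b)$.  Equation (\ref{eq:LL}) gives
\[
ab=(a/a_0)(A-\chi A')\,\phi_0+\chi\,\phi_1,\qquad \chi=J/A .
\]
Since $\phi_0$ and $\phi_1$ are independent linear forms in $g_0$ and
$\Sigma_0$, the change in $B$ equals $\delta_\pm$ for all inputs if and only
if
\begin{equation}
t_1=\frac{\chi D_\pm-k_\pm}{1+\chi P_{qq}},\qquad
t_0=\kappa-\frac a{a_0}(A-\chi A')(D_\pm-t_1P_{qq}).
\label{eq:scales}
\end{equation}
At small $Q^2$ this gives $\mu_b=1.94\,m_b$ and $\mu=0.67\,m_t$ for $N=3$,
and $\mu_b=1.35\,m_b$ and $\mu=0.79\,m_t$ for $N=2$.  Because $t_0\ne0$, no
factorization scale alone removes $\delta_\pm$ there for all inputs.

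The equality between NLO and NNLO, on which Ref.\ \cite{CNS2} concentrates,
is not an identity either.  Take $N=2$.  In units of $(\alpha_s/4\pi)^2$ and
per flavor, the two-loop gluon and pure-singlet coefficients of $F_2$ are
$-8.918$ and $-2.189$ \cite{Larin}.  In the same units, the matching
coefficients for $b+\bar b$ at the pole mass are \cite{BMSN,BBK}
\[
A_{Qg}=T_F\big(\tfrac{1352}{81}C_F-\tfrac79C_A\big)=9.961,\qquad
A_{Qq}^{\rm PS}=-4C_FT_F=-2.667 .
\]
Adding the two sets and dividing by 8, for the change of coupling and the
average over $b$ and $\bar b$, gives
\begin{equation}
F_b(m_b)=-\tfrac18a_0g_0+a_0^2\,(0.130\,g_0-0.607\,\Sigma_0)+O(a_0^3).
\label{eq:nnlo}
\end{equation}

Suppose the NLO and NNLO PDFs differ only at relative order $a^2$, as they do
when both describe the same data.  At order $a^2$, the change in $\delta_i$
then has two parts.  One is $E$ times the second term of Eq.\
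(\ref{eq:nnlo}).  The other is $a^2(\mu_h)$ times functions of $\lambda$ and
momentum fractions at $\mu_h$, which are bounded.  Color exchange between the
lines also carries the factor $a^2(\mu_h)$.  Now increase $m_t$ at fixed
$\lambda$ and $m_b$.  The first part falls as $E\propto a(\mu_h)^{32/69}$,
and the others fall at least as fast as $a^2(\mu_h)$.  They cannot cancel
identically unless the first part vanishes, which requires the unphysical
value $\rho\simeq4.7$.

For the physical masses and $\rho=0.8$, the two-loop threshold term is $-2\%$
of the Born cross section.  This is as large as the PDF uncertainties against
which Ref.\ \cite{CNS2} judges consistency.  I have not evaluated the
two-loop terms at $\mu_h$, whose coefficient functions are now known
analytically \cite{CGL}.  I therefore make no claim about the NLO--NNLO
discrepancy reported for HERAPDF in Ref.\ \cite{CNS2}.

\section{Conclusions}

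Should single-top cross sections agree between orders?  They should not.  The
quantity that DIS fixes independently of the order is $\sigma-\Delta$.  The
remainder $\Delta$ vanishes at LO, is negative at NLO for the moments that
probe the Tevatron and the LHC, and changes again at NNLO.  Its main source
is that the massless $b$ structure function does not vanish at the scale
where the $b$ PDF does.

The sum rule holds at each energy and each order for the factorizable cross
section.  The bound is narrower.  It applies to energy moments at first order
in $\alpha_s$, and I have not proved it at each energy separately.  The next
step is to evaluate both terms of Eq.\ (\ref{eq:split}) for existing PDF
sets, which needs only their grids and known coefficient functions.  A
consistency constraint in future fits should be placed on $\sigma-\Delta$.
Placing it on $\sigma$ would force fits of different orders to disagree about
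DIS.

\end{document}
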